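\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\Bee}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Int}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Smale's mean value constant and univalent Blaschke pairs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\M$ be Smale's mean value constant, and let $\Bee$ be the supremum of $1/B(0)$ over all normalized univalent maps $W$ of the unit disk and finite Blaschke products $B$ with $B(0)>0$ for which $WB$ has no critical point in the disk. Jatar and Ng proved that $\M=\Bee$. We give a short, self-contained proof. The hard inequality $\Bee\le\M$ follows from two applications of Runge's theorem and one passage to a convergent subsequence. Hilbert's lemniscate theorem, the Riemann--Hurwitz count and the reduction to regular pairs are not needed, because the critical points of the polynomials we construct never have to be located.
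\end{abstract}

\section{Setting and results}

\subsection{Smale's constant}

For $d\ge2$, write $\cP_d$ for the set of polynomials of degree $d$ normalized by $P(0)=0$ and $P'(0)=1$, and write $\cP$ for the union of these sets. Define
$$
S(P):=\min_{P'(c)=0}\Bigl|\frac{P(c)}{c}\Bigr|,\qquad
\M_d:=\sup_{P\in\cP_d}S(P),\qquad
\M:=\sup_{P\in\cP}S(P).
$$
In 1981 Smale \cite{Smale} showed that $\M\le4$ and asked whether $\M=1$. The bound $\M\ge1$ comes from his example
\begin{equation}\label{eq:example}
S\bigl(w-w^d/d\bigr)=1-1/d .
\end{equation}

The question was answered negatively in 2026 by a construction of GPT-6 Astra \cite{Lean}, which Adamczewski and Colbrook \cite{AC} explained and extended. One starts from a holomorphic function without critical points on a Jordan domain, approximates it by a polynomial, and adds a perturbation that drives all critical points close to the boundary of the domain. Jatar and Ng \cite{JN} developed this method into the identity $\M=\Bee$ stated below. Goel \cite{Goel} then used their reduction to prove that $\M=4$.

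\subsection{Admissible pairs}

Let $\D$ be the open unit disk. A finite Blaschke product of degree $n\ge0$ is a unimodular constant times $n$ factors $(z-a)/(1-\overline a z)$ with $a\in\D$. The following notion is from \cite[Definition~1.1]{JN}.

\begin{definition}
A pair $(W,B)$ is \emph{admissible} if $W$ is univalent in $\D$ with $W(0)=0$ and $W'(0)=1$, $B$ is a finite Blaschke product with $B(0)>0$, and $(WB)'$ has no zero in $\D$. The supremum of $1/B(0)$ over all admissible pairs is denoted by $\Bee$, and the supremum over those with $\deg B\le d$ by $\Bee_d$.
\end{definition}

The pair $(z,1)$ is admissible, so $\Bee\ge\Bee_d\ge1$. Nothing is assumed about the boundary behaviour of $W$, which may be unbounded.

\subsection{Main result}

\begin{theorem}[Jatar and Ng {\cite[Theorem~1.2]{JN}}]\label{thm:main}
$\M=\Bee$. More precisely:
\begin{enumerate}
\item[(a)] $\M_d\le\Bee_{d-1}$ for every $d\ge2$;
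\item[(b)] if $(W,B)$ is admissible and $A<1/B(0)$, then there are polynomials $P\in\cP$ of arbitrarily large degree with $S(P)>A$.
\end{enumerate}
\end{theorem}

What is new here is the proof of (b), which is where the difficulty lies. The proof in \cite{JN} first replaces $(W,B)$ by a pair that is regular up to the boundary. It then considers polynomials $p+wh^n$, where $p$ is a Runge approximant and $h$ is supplied by Hilbert's lemniscate theorem, so that the entire set $\{|h|=1\}$ is one analytic Jordan curve in a thin annulus. A Riemann--Hurwitz count puts all critical points of $h$ inside this curve, and estimates on its unbounded exterior then trap all critical points of $p+wh^n$ in the annulus. The streamlined version in \cite[Section~2]{Goel} dispenses with the regularization but keeps the other steps, and derives the required form of Hilbert's theorem from potential theory. The value $\M=4$, combined with $\M\le\Bee\le4$, also yields the identity, but its proof in \cite{Goel} rests on this same construction.

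We keep the polynomials $p+wh^n$ and ask much less of $h$. The inequality $S(P)>A$ says only that $P'$ has no zero on the set $\{|P(w)/w|\le A\}$. Where $|h|>1$, the quotient $p(w)/w+h(w)^n$ becomes large, so critical points there do no harm. Nor does the shape of $\{|h|=1\}$ matter, as long as it avoids the set $E=\{|p(w)/w|\le A\}$. What we need is that $|h|>1$ on the unwanted components of $E$ and $|h|<1$ on the others. Since $p$ is chosen first, $E$ is a fixed compact set with connected complement, and Runge's theorem provides such an $h$ at once.

Part (a) is proved in Section~\ref{sec:easy} and part (b) in Section~\ref{sec:hard}.

\subsection{Standard tools}

Besides the maximum principle, we use three textbook results.

\begin{itemize}
\item[(T1)] \emph{Runge's theorem} \cite[Theorems~13.7 and~13.11]{Rudin}. If $E\subset\C$ is compact and $\C\setminus E$ is connected, then a function holomorphic on an open set containing $E$ is a uniform limit of polynomials on $E$. The open set may be disconnected. A function holomorphic on a simply connected domain is a locally uniform limit of polynomials there, and the derivatives then converge locally uniformly as well.
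\item[(T2)] \emph{Riemann mapping theorem} \cite[Theorem~14.8]{Rudin}. A bounded simply connected domain containing $0$ is the image of $\D$ under a univalent map fixing $0$.
\item[(T3)] \emph{Finite Blaschke products} \cite[pp.~211--213]{Remmert}. A holomorphic function $B$ on $\D$ is a finite Blaschke product if and only if $|B(z)|\to1$ as $|z|\to1$.
\end{itemize}

\noindent
\emph{Attribution.} The argument of Section~\ref{sec:easy} is that of \cite[Proposition~3.1]{JN}, included for completeness. In Section~\ref{sec:hard}, the first Runge approximation, the perturbation $wh^n$, and the observation that $h^n$ is small at critical points near $\{|h|=1\}$ are taken from \cite{JN} and go back to \cite{Lean}. Applying Runge's theorem to a locally constant function is a classical device. Our contribution is to choose $h$ in this way from the set $E$, and to show that this weak choice suffices.

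\section{From polynomials to admissible pairs}\label{sec:easy}

\begin{proposition}\label{prop:easy}
If $P\in\cP_d$ and $S(P)>1$, then there is an admissible pair $(W,B)$ with $\deg B\le d-1$ and $1/B(0)=S(P)$.
\end{proposition}

\begin{proof}
Put $R=S(P)$ and $q(w)=P(w)/w$. Since $q(0)=1<R$, the origin lies in a component $\Omega$ of $\{|q|<R\}$. This domain is bounded, $|q|=R$ on its boundary, and it contains no critical point of $P$ by the definition of $S(P)$. By the maximum principle it contains the inside of each of its Jordan curves, so it is simply connected. Take $\phi:\D\to\Omega$ as in (T2) and set
$$
W=\frac{\phi}{\phi'(0)},\qquad B=\frac{q\circ\phi}{R}.
$$
As $|z|\to1$, the point $\phi(z)$ approaches $\partial\Omega$, so $|B(z)|\to1$. By (T3), $B$ is a finite Blaschke product. It has at most $\deg q=d-1$ zeros, and $B(0)=1/R$. The product $WB$ is a nonzero constant multiple of $P\circ\phi$, so it has no critical point in $\D$.
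\end{proof}

Since $\Bee_{d-1}\ge1$, this proves Theorem~\ref{thm:main}(a), and hence $\M\le\Bee$.

\section{$\Bee=\M$}\label{sec:hard}

The reverse inequality comes from the following proposition.

\begin{proposition}\label{prop:hard}
Let $G\subset\C$ be a simply connected domain containing $0$. Let $g$ be holomorphic in $G$, with $g(0)=1$ and $(wg)'\ne0$ throughout $G$. Suppose that $A\ge1$ and that the set $\{w\in G:|g(w)|\le A\}$ is compact. Then there are polynomials $P\in\cP$ of arbitrarily large degree with $S(P)>A$.
\end{proposition}

\begin{proof}
\emph{Step 1: the polynomial $u$.} Choose a compact set $K\subset G$ whose interior contains $\{|g|\le A\}$. Then $0\in\Int K$ and $|g|>A$ on $\partial K$. By (T1), $g$ is a locally uniform limit of polynomials on $G$, and after adding constants that tend to $0$ we may take them equal to $1$ at the origin. A sufficiently close approximant $u$, together with $p=wu$, satisfies
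\begin{equation}\label{eq:u}
u(0)=1,\qquad |u|>A\ \text{ on }\partial K,\qquad p'\ne0\ \text{ on }K.
\end{equation}
In particular $u$ is not constant.

\smallskip
\emph{Step 2: the polynomial $h$.} The set
$$
E=\{w\in\C:|u(w)|\le A\}
$$
is compact and contains $0$. Its complement is connected, because a bounded component of $\{|u|>A\}$ would violate the maximum principle. By \eqref{eq:u}, $E$ does not meet $\partial K$. So the function equal to $0$ on $\Int K$ and to $2$ on $\C\setminus K$ is holomorphic on an open set containing $E$. By (T1), some polynomial differs from it by less than $1/2$ on $E$. Subtracting the constant term, we get a polynomial $h$ with
\begin{equation}\label{eq:h}
h(0)=0,\qquad |h|<1\ \text{ on }E\cap K,\qquad |h|>1\ \text{ on }E\setminus K.
\end{equation}
The sets $E\cap K$ and $E\setminus K=E\setminus\Int K$ are compact, so the two inequalities survive small perturbations. Adding a small multiple of $w$ if necessary, we make $h$ nonconstant. Then, multiplying $h$ by a number close to $1$, we arrange that none of its finitely many critical values has modulus $1$. As $h(0)=0$, this gives
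\begin{equation}\label{eq:generic}
wh'(w)\ne0\qquad\text{whenever }|h(w)|=1.
\end{equation}

\smallskip
\emph{Step 3: the limit.} Fix an integer $N>\deg u$. For $n\ge N$ the polynomial
$$
P_n(w)=w\bigl(u(w)+h(w)^n\bigr)
$$
belongs to $\cP$ and has degree $n\deg h+1$. We show that $S(P_n)>A$ for all large $n$. If not, then for infinitely many $n\ge N$ there is a point $c_n$ with
\begin{gather}
\bigl|u(c_n)+h(c_n)^n\bigr|\le A,\label{eq:value}\\
P_n'(c_n)=p'(c_n)+h(c_n)^{n-1}\bigl[h(c_n)+nc_nh'(c_n)\bigr]=0.\label{eq:crit}
\end{gather}
Outside some disk we have $|h|^N>|u|+A\ge1$, and hence $|h|^n>|u|+A$ for every $n\ge N$. By \eqref{eq:value} the points $c_n$ lie in this disk, so along a subsequence $c_n\to c\in\C$. By \eqref{eq:value} again, the numbers $h(c_n)^n$ are bounded, and therefore $|h(c)|\le1$.

In fact $h(c_n)^n\to0$. This is clear if $|h(c)|<1$. If $|h(c)|=1$, then by \eqref{eq:generic} the bracket in \eqref{eq:crit} tends to $\infty$, while $p'(c_n)$ stays bounded. So $h(c_n)^{n-1}\to0$, and the claim holds in this case too.

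Letting $n\to\infty$ in \eqref{eq:value} now gives $c\in E$. Since $|h(c)|\le1$, it follows from \eqref{eq:h} that $c\in K$ and $|h(c)|<1$. But then $nh(c_n)^{n-1}\to0$, and \eqref{eq:crit} gives $p'(c)=0$. This contradicts \eqref{eq:u}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to prove (b), which gives $\Bee\le\M$. For $A<1$, use the polynomials in \eqref{eq:example}. For $1\le A<1/B(0)$, put
\begin{equation}\label{eq:g}
G=W(\D),\qquad g=\frac{B\circ W^{-1}}{B(0)}.
\end{equation}
Then $G$ is simply connected and $g(0)=1$. The function $wg=\bigl((WB)\circ W^{-1}\bigr)/B(0)$ has no critical point in $G$. The set $\{|g|\le A\}$ is the image under $W$ of $\{z\in\D:|B(z)|\le AB(0)\}$, which is compact by (T3) because $AB(0)<1$. Proposition~\ref{prop:hard} now gives (b).
\end{proof}

\subsection{$\cA=\M$}

The second reformulation of Jatar and Ng \cite[Theorem~4.4]{JN} follows too. Their constant $\cA$ is the supremum of $\min_{\partial\Omega}|f(w)/w|$, where $\Omega\ni0$ is a bounded analytic Jordan domain and $f$ is holomorphic near $\overline\Omega$, with $f(0)=0$, $f'(0)=1$ and $f'\ne0$ on $\overline\Omega$.

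\begin{corollary}
$\cA=\M=\Bee$.
\end{corollary}

\begin{proof}
If $1\le A<\min_{\partial\Omega}|f(w)/w|$, then Proposition~\ref{prop:hard} applies with $G=\Omega$ and $g=f(w)/w$, and gives $\M>A$. Since $\M\ge1$, we get $\cA\le\M$. Conversely, for an admissible pair $(W,B)$ take $\Omega=W(r\D)$ with $0<r<1$, and $f=wg$ with $g$ as in \eqref{eq:g}. Then $\cA\ge\min_{|z|=r}|B(z)|/B(0)$, and letting $r\to1$ gives $\cA\ge\Bee=\M$.
\end{proof}

\section{Concluding remarks}

The inequality $\cA\le\M$ is the step by which \cite{Goel} passes from holomorphic functions to polynomials. Proposition~\ref{prop:hard} therefore removes Hilbert's lemniscate theorem from that proof of $\M=4$ as well.

The earlier constructions give information that ours does not: in \cite{AC,JN} all critical points lie near a prescribed curve, and \cite{AC} determines their limiting distribution. Here the set $\{|h|=1\}$ may have many components, and $P_n$ may have critical points far outside $G$. Our argument also gives no bound on the degree required for a given $A$. The estimates of $\Bee_d$ and the solution of Smale's Problems 1A and 1B in \cite{JN} are separate theorems and are not treated here.

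\begin{thebibliography}{9}

\bibitem{Lean}
T.~Adamczewski (repository),
\emph{Lean 4 disproof of Smale's mean value conjecture ($K=1$), found by GPT-6 Astra},
\url{https://github.com/tadamcz/mean-value-problem}, 2026.

\bibitem{AC}
T.~Adamczewski, M.~J. Colbrook,
From boundary geometry to counterexamples in Smale's mean value problem,
arXiv:2610.36158 (2026).

\bibitem{Goel}
D.~Goel,
Smale's mean value constant (1981) equals 4,
arXiv:2611.17373 (2026).

\bibitem{JN}
A.~Jatar, T.~W. Ng,
Smale's mean value constant and admissible univalent Blaschke pairs,
arXiv:2610.21472 (2026).

\bibitem{Remmert}
R.~Remmert, \emph{Classical Topics in Complex Function Theory},
Springer, New York, 1998.

\bibitem{Rudin}
W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed.,
McGraw-Hill, New York, 1987.

\bibitem{Smale}
S.~Smale,
The fundamental theorem of algebra and complexity theory,
\emph{Bull.\ Amer.\ Math.\ Soc.} \textbf{4} (1981), 1--36.

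\end{thebibliography}
\end{document}
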